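\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\act}{\mathfrak a}
\newcommand{\SC}{\mathcal{SC}^+}
\newcommand{\SCe}{\widetilde{\mathcal{SC}}^+}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\jet}{\operatorname{jet}}

\begin{document}

\title{Simplex algebras without abstract perturbations and their circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
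We construct a Hamiltonian simplex differential graded algebra (DGA) for every Liouville pair, and prove that it is functorial up to DGA homotopy, using only transversely cut out Floer curves. The invariance theorem of Ekholm and Oancea for such algebras assumes an abstract perturbation scheme. We also show that the orbit algebra carries a homotopy circle action by derivations. This action determines an equivariant DGA, which has a model with one generator for each good Reeb orbit. The orbit algebra and its circle action come from an integral framed $E_2$-coalgebra structure on high energy symplectic chains.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\lambda)$ be a Liouville domain of dimension $2n$ with contact boundary $Y$. Let $L\subset X$ be a compact, relatively spin Lagrangian submanifold with Legendrian boundary, possibly empty. We assume that $\lambda|_L=0$, which can be arranged by adding an exact form whenever $\lambda|_L$ has a primitive that vanishes near $\partial L$. We call $(X,L)$ a \emph{Liouville pair}. An \emph{embedding} of pairs of equal dimension is an embedding $\phi\colon X'\to X$ with $\phi^{-1}(L)=L'$ that preserves the relative spin structures and satisfies
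\[
\phi^*\lambda=\kappa\lambda'+df,\qquad f|_{L'}=0,
\]
for a constant $\kappa>0$, its \emph{factor}.

The high energy symplectic homology $SH^+(X)$ and wrapped Floer homology $SH^+(L)$ are generated by Hamiltonian orbits and chords that come from the Reeb flow. The coproducts defined by curves with one input and $k\ge2$ outputs vanish on these groups, since the Hamiltonian term can be made small on a long neck near any one output. Ekholm and Oancea \cite{EO} observed that these $k$ ways of vanishing span a $(k-1)$-simplex of equations. Counting solutions over the simplex gives the differential of the \emph{Hamiltonian simplex DGA}.

Their first theorem states that the homotopy type of this DGA is an invariant and that it is functorial under Weinstein cobordisms. The proof meets a transversality problem: an exceptional curve in a one-parameter family can be attached at several outputs of another curve at once. In \cite[\S5.4]{EO} this is handled by an abstract perturbation scheme whose existence is assumed, and the argument is presented as a strategy of proof. The equivariant DGA of \cite[\S6.2]{EO} needs such a scheme even for its definition. A related gap remains in contact homology. That theory was constructed by virtual methods in \cite{Pa,BH}, but its cobordism maps are shown there to be well defined only up to chain homotopy, not DGA homotopy; see \cite{Ch} and \cite[\S3.4]{Zh}.

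Our first result needs no perturbation scheme. It also needs no Weinstein structure and no condition on $\pi_1$, $c_1$ or the Maslov class. Floer complexes are graded by $\Z/2$, and by $\Z$ under the usual extra assumptions.

\begin{theorem}\label{t:functor}
Every Liouville pair has a Hamiltonian simplex DGA
\[
\SC(X,L)=\Sym(W)\otimes T(W_L)
\]
over $\Q$, where $W$ and $W_L$ are Floer complexes computing $SH^+(X)$ and $SH^+(L)$, graded by $\CZ+n-3$ and $\CZ-2$. Its differential counts transversely cut out solutions of Floer equations.

The assignment $(X,L)\mapsto\SC(X,L)$ is a contravariant functor from Liouville pairs and isotopy classes of embeddings to DGAs with quasi-isomorphisms inverted. The orbit algebra $\SC(X)=\Sym(W)$ is likewise a functor to commutative DGAs with quasi-isomorphisms inverted.
\end{theorem}

In \cite[\S7.4]{EO} Ekholm and Oancea ask what structure on $\SC(X)$ is needed to obtain an equivariant DGA, and whether an $\infty$-version of the BV operator is enough. Our second result builds an equivariant DGA from exactly this structure. Let $u$ be a variable of degree $-2$.

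\begin{theorem}\label{t:equivariant}
Let $X$ be a Liouville domain.
\begin{enumerate}
\item There are derivations $D_j$ of $\SC(X)$, of degree $2j-1$, such that $d_u=d+uD_1+u^2D_2+\cdots$ squares to zero. The linear part of $D_1$ induces the BV operator, up to sign.
\item Let $\SCe(X)$ be the free commutative algebra on copies $x^{(j)}$, $j\ge0$, of the generators $x$ of $W$, with $|x^{(j)}|=|x|+2j$. Let $\jet$ be the $u$-linear algebra map with $\jet(x)=\sum_ju^jx^{(j)}$. The formula
\begin{equation}\label{e:jet}
\sum_{j\ge0}u^j\,\tilde d x^{(j)}=\jet(d_ux)
\end{equation}
defines a differential $\tilde d$, and $\SCe$ is a functor in the sense of Theorem \ref{t:functor}.
\item If the contact form is non-degenerate, then $\SCe(X)$ is quasi-isomorphic to a free commutative DGA with one generator $q_\gamma$ of degree $\CZ(\gamma)+n-3$ for each good Reeb orbit $\gamma$. The differential of $q_\gamma$ is a polynomial in orbits of smaller period.
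\end{enumerate}
\end{theorem}

The orbit algebra uses only part of a larger structure, which exists over the integers.

\begin{theorem}\label{t:operad}
The complex $W$ is defined over $\Z$. It is a coalgebra over a dg operad without units that is quasi-isomorphic to the singular chains on the framed little disks operad, regraded so that an $m$-chain with $k$ outputs has degree $m-2(k-1)$.
\end{theorem}

\begin{remark}\label{r:scope}
Two limitations should be kept in mind. First, our 1-forms are normalized differently from those in \cite{EO}, and our necks at the boundary of the simplex are infinite rather than long. Lemma \ref{l:simplex} shows that the differential is a count over the same parameter space, but we do not construct a deformation to the particular forms of \cite{EO}. Second, we do not compare our algebras with algebras defined by abstract perturbations. In particular we do not prove the isomorphism with contact homology of \cite[Theorem 1.2]{EO} in this setting, nor that our algebras are independent of the filling.
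\end{remark}

We close with the method and its sources. We let chains of \emph{all} Floer data act, keeping those that meet the loci of exceptional curves in the expected dimension, as one does in intersection homology \cite{GM}. Such chains are closed under products, and no fiber product has to be transverse. Differentials, maps and homotopies are then obtained by lifting along a quasi-isomorphism of operads.

The closest earlier work besides \cite{EO} is that of Abouzaid, Groman and Varolgunes \cite{AGV}, who construct the framed $E_2$-structure on symplectic cohomology. From them we take the use of all choices at once and the monotone Floer data built on closed 1-forms. Their operations are the primary ones, whose coproduct versions vanish on $SH^+$. Related $L_\infty$-structures appear in \cite{BES,Si}. Secondary operations with two outputs, and their description by cones of continuation maps, are studied in \cite{CO2,CHO,LO}. Telescopes and the confinement lemma come from \cite{AS}. The linear counterpart of Theorem \ref{t:equivariant} is due to Bourgeois and Oancea \cite{BO}.

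\section{Weighted spheres, Floer data, and splittings}\label{s:data}

In this section we define the spaces of Floer data and determine their homotopy type. Until Section \ref{s:open} we take $L=\varnothing$.

\subsection{Hamiltonians and labels}
Let $r$ be the radial coordinate on $(0,\infty)\times Y\subset\widehat X$, with $Y=\{r=1\}$. Let $\sigma_s$ be the Liouville flow at time $\log s$. Put
\[
N=X\cup([1,3]\times Y),\qquad Z=[2,3]\times Y.
\]
Fix a cylindrical almost complex structure $J_X$ on $(0,\infty)\times Y$. All almost complex structures on $N$ are compatible with $\omega=d\lambda$ and equal $J_X$ on $Z$. Fix, once for all domains, a smooth function $h(r)$ with $h=0$ for $r\le1$, $h=1$ for $r\ge2$, and $h'>0$ in between. Our conventions are
\[
\omega(X_H,\cdot)=-dH,\qquad \act(\gamma)=\int\gamma^*\lambda-\int H_t(\gamma)\,dt.
\]

A \emph{threshold} is a number $\epsilon>0$ such that $\epsilon\max h'$ is smaller than all Reeb periods. Then so is $\epsilon$. A \emph{color} $a$ consists of a domain $X$, a threshold $\epsilon$, constants $0<c^-\le c^+$, and a pair $(H_t,J_t)$, $t\in S^1$, on $N$, where $H_t$ is constant on $Z$ and $c^-h\le H_t\le c^+h$. We allow two kinds.
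\begin{itemize}
\item \emph{Low colors}: $H=\epsilon h$ and $c^\pm=\epsilon$. All 1-periodic orbits are constant.
\item \emph{High colors}: $H_t<c^+h$ outside $X$, all orbits of action $\ge\epsilon$ are non-degenerate and have action $>\epsilon$, and $J_t$ is regular for Floer cylinders between them.
\end{itemize}
A generic small perturbation of $ch$, supported in $\{1<r<2\}$, gives a high color with $c^\pm$ close to $c$. Orbits of action $>\epsilon$ are said to have \emph{high energy}. They lie in $\{1<r<2\}$, since the points of $X$ and of $Z$ are constant orbits of action $\le0$. They generate a Floer complex $V(a)$ of finite rank over $\Z$, which we grade by $\CZ+n$. For a low color $V(a)=0$.

A \emph{label} $\phi\colon N'\to N$ is either a map $\sigma_s\colon N\to N$ with $0<s\le1$, or an embedding with image in $X$. Labels are closed under composition. If $\phi$ has factor $\kappa$ and $F$ is a function on $N'$ that is constant on $Z'$, let $\phi_*F$ be $\kappa F\circ\phi^{-1}$, extended by a constant. This function is constant on $Z$, and $\phi_*h\ge\kappa h$. The label takes the Floer equation of $(F,J')$ to that of $(\phi_*F,\phi_*J')$ and multiplies actions by $\kappa$.

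\subsection{Floer data}
Let $a,a_1,\dots,a_k$ be colors, $k\ge1$. A \emph{Floer datum} with input $a$ and outputs $a_i$ consists of the following, up to affine transformations of $\C$.
\begin{enumerate}
\item Labels $\phi_i\colon N_i\to N$ with factors $\kappa_i$, and weights $w_i>0$ with $\sum w_i=1$, such that
\begin{equation}\label{e:weights}
\epsilon\le\kappa_i\epsilon_i,\qquad w_ic^+\le\kappa_ic_i^-.
\end{equation}
\item A surface $\Sigma=\C\setminus\{z_1,\dots,z_k\}$, with the forms
\[
\theta=\frac1{2\pi}\sum_iw_i\frac{dz}{z-z_i},\qquad\beta=\operatorname{Im}\theta,
\]
and with disjoint closed cylindrical ends. These are $[0,\infty)\times S^1$ at $\infty$, where $\theta=ds+i\,dt$, and $(-\infty,0]\times S^1$ at $z_i$, where $\theta=w_i(ds+i\,dt)$.
\item A smooth family $(H_z,J_z)$, $z\in\Sigma$, on $N$, with $H_z$ constant on $Z$ and
\begin{equation}\label{e:monotone}
d_\Sigma H\wedge\beta\le0.
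\end{equation}
On the positive end it equals the pair of $a$. On the $i$th negative end $H_z=w_i^{-1}\phi_{i*}H_{i,t}$, and $J_z$ equals $\phi_{i*}J_{i,t}$ on $\phi_i(N_i)$ and is independent of $z$ elsewhere.
\end{enumerate}
We denote the set of Floer data by $\cO(a;a_1,\dots,a_k)$.

Given (1) and (2), there is a standard solution $H^\star$ of \eqref{e:monotone}. It equals $c^+h$ outside the ends and outside thin annuli next to them. On these annuli it interpolates monotonically in $s$, which is possible by \eqref{e:weights}. We choose $H^\star$ to depend smoothly on (1) and (2). If $a$ is high, then $\partial_sH^\star<0$ on $A\times(N\setminus X)$, where $A$ is the open annulus next to the positive end.

Suppose that the input of a second datum is the $i$th output of the first. We \emph{glue with length} $\rho\ge0$ by cutting the $i$th end at $s=-\rho$ and the positive end of the second surface at $s=0$. On the second surface we use $w_i\theta'$, $w_i^{-1}\phi_{i*}H'$ and $\phi_{i*}J'$, the last extended by the $z$-independent structure in (3). The two holomorphic forms patch to a form with simple poles on a sphere. So the result is a Floer datum, with new weights $w_iw'_l$ and new labels $\phi_i\phi'_l$. Gluing is associative.

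\subsection{Several level data}
A \emph{several level datum} is a rooted tree with composable Floer data at its vertices and a length $\rho\in[0,\infty]$ on each internal edge. An edge of length zero may be contracted by gluing. We write $\overline\cO$ for the set of these. Grafting along an edge of infinite length makes $\overline\cO$ a colored operad without units; this is the construction of Boardman and Vogt \cite{BV}.

A \emph{smooth family} is given by a fixed tree, smooth families of data at the vertices, and smooth functions $e^{-\rho}$. We let $C_*(\overline\cO)$ be spanned by the smooth simplices. With the shuffle product it is a dg operad.

The label of an output of a tree is the composition of the labels on the path from the root. We will always prescribe this label, or require it to lie on a prescribed smooth path of labels, in which case the parameter on the path is part of the datum. We write $\Gamma$ for such a prescription at all outputs. A tuple $(a;a_1,\dots,a_k;\Gamma)$ is \emph{admissible} if some weight vector satisfies \eqref{e:weights} for all labels in $\Gamma$.

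Let $FM(k)$ be the Fulton--MacPherson compactification of the space of $k$ distinct points in $\C$ modulo translations and positive dilations, with $FM(1)$ a point. The spaces $\cM(k)=FM(k)\times T^k$ form the framed version of this operad, a model for the framed little disks \cite{KSV}. Rotate a datum so that the ray $t=0$ of the positive end is asymptotically positive real. Its punctures and the directions of the rays $t=0$ at them then give a point in $\cM(k)$. This extends to an operad map $\overline\cO\to\cM$, continuous on smooth families.

\begin{lemma}\label{l:type}
For an admissible tuple, $C_*(\overline\cO_\Gamma(a;a_1,\dots,a_k))\to C_*(\cM(k))$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Replacing $e^{-\rho}$ by $\tau+(1-\tau)e^{-\rho}$, $\tau\in[0,1]$, on every edge retracts $\overline\cO_\Gamma$ onto $\cO_\Gamma$. Condition \eqref{e:monotone} is convex, so we may deform $H$ to $H^\star$. We contract $J$ to a reference family by the Cayley transform. Besides a point in the open stratum of $\cM(k)$, three choices remain. The origins $s=0$ of the ends can be pushed towards the punctures. The weights can be moved linearly to the vector in the definition of admissibility. Then the parameters of $\Gamma$ can be contracted. All these deformations are smooth.
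\end{proof}

\section{Spaces of Floer solutions}\label{s:solutions}

In this section we turn chains of Floer data into operations on the complexes $V(a)$.

\subsection{Action and confinement}
A \emph{solution} for a Floer datum is a finite energy map $v\colon\Sigma\to N$ with
\[
(dv-X_{H_z}\otimes\beta)^{0,1}=0
\]
that converges to an orbit $\gamma$ at the positive end and to $\phi_i\gamma_i$ at the $i$th negative end, where each $\gamma_i$ is a \emph{high energy} orbit of $a_i$. Write $E(v)\ge0$ for its geometric energy.

\begin{lemma}\label{l:action}
Every solution satisfies
\begin{equation}\label{e:action}
\act(\gamma)\ge E(v)+\sum_i\kappa_i\act(\gamma_i).
\end{equation}
On an end or a gluing neck that carries a color, the loops $v(s,\cdot)$ have action above the threshold of that color, multiplied by the factor of its label.

The image of $v$ lies in $\{r\le2\}$. If the datum is pushed forward by a label $\phi\colon N'\to N$ and the asymptotes lie in $\phi(N'\setminus Z')$, then $v$ lies in $\phi(N')$. The same holds for Floer cylinders.
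\end{lemma}

\begin{proof}
Since $\beta$ is closed, Stokes' theorem gives
\[
\act(\gamma)-\sum_i\kappa_i\act(\gamma_i)=E(v)-\int_\Sigma(d_\Sigma H\wedge\beta)(v),
\]
and \eqref{e:action} follows from \eqref{e:monotone}. For the second claim apply this to the part of $\Sigma$ below the loop, and use the first inequality in \eqref{e:weights}.

On $Z$ the map $v$ is holomorphic, so the maximum principle applies. For the last claim, add an exact form to $\lambda$ so that $\phi^*\lambda=\kappa\lambda'$. The part of $v$ outside a regular level of $r'$ in $\phi(Z')$ is compact and holomorphic, and $J$ is cylindrical along this level. By \cite[Lemma 7.2]{AS} this part has non-positive area, so it is empty.
\end{proof}

Thus only high energy orbits, which are non-degenerate, can occur in limits of solutions. A component lying below a label can be regarded as a solution in the smaller manifold.

\subsection{Compactness and transversality}
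A \emph{broken solution} for a several level datum consists of a solution on each component obtained by gluing the finite edges, together with possibly empty chains of non-constant Floer cylinders at the ends and at the infinite edges. Its \emph{index} is the sum of the Fredholm indices of the pieces. Each cylinder contributes at least $1$. A simplex in $\cO_\Gamma$ is \emph{regular} if the parametrized solution spaces over it and over all its faces are transversely cut out.

In view of Lemma \ref{l:action} and exactness, the following standard results apply; see \cite[Chapters 8--12]{Se}, \cite[Chapters 1--2]{Ab} and \cite{AGV}.
\begin{itemize}
\item[(F1)] Over a compact smooth family, every sequence of broken solutions has a subsequence of constant index that converges to a broken solution of that index.
\item[(F2)] Over a regular simplex, a one-dimensional solution space is compactified by rigid solutions over the faces and by rigid solutions with one cylinder of index $1$ attached.
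\item[(F3)] If two regular simplices are glued with large length, then the rigid solutions over their product are regular and correspond to composable pairs of rigid solutions.
\end{itemize}
The correspondences in (F2) and (F3) respect coherent orientations, with the Koszul sign rule.

For $j\ge-1$, let $U_j\subset\overline\cO_\Gamma$ be the set of data that have no broken solution of index $<-j$. A regular $j$-simplex lies in $U_j$.

\begin{lemma}\label{l:position}
\begin{enumerate}
\item $U_i\circ U_j\subset U_{i+j}$ for $i+j\ge-1$.
\item The preimage of $U_j$ under a smooth family is open.
\item Any finite collection of simplices can be deformed to regular simplices, compatibly with faces. The deformation fixes the simplices that are already regular, and it keeps each simplex in every $U_j$ that contains it.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because indices add and cylinders have positive index. Part (2) is (F1).

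For (3), first run the retraction of Lemma \ref{l:type} for a short time. This makes all lengths finite and, by (2), preserves membership in $U_j$. Next shorten each edge to length zero, while moving the origin of the negative end above it outwards by the same amount. The glued datum does not change, and we arrive in $\cO_\Gamma$. If the input is low there are no solutions and we are done.

If the input is high, we make small perturbations by induction on the dimension of the simplices, extending those already made on the faces. Replace $H$ by $(1-\eta)H+\eta H^\star$, with $\eta$ small and positive in the interior of the simplex. Now \eqref{e:monotone} is strict on $A\times\{1<r<2\}$, so $H$ can be varied freely there. The structure $J$ can be varied freely on $\Sigma^\circ\times\{r<2\}$, where $\Sigma^\circ$ is the complement of the ends. By the Sard--Smale theorem and unique continuation for the cokernel, it suffices to show that for each solution $v$ these variations span the target of the equation over some open subset of $\Sigma$.

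Suppose that $dv-X_H\otimes\beta$ does not vanish identically on $\Sigma^\circ$. A holomorphic curve in $\{r=2\}$ is constant, so this form is non-zero at a point mapped to $\{r<2\}$. Then variations of $J$ suffice. In the remaining case $v$ is independent of $s$ on $A$, and the loop $v(0,\cdot)$ is an orbit of the input color. It has high energy by Lemma \ref{l:action}. Hence $v(A)\subset\{1<r<2\}$, and variations of $H$ suffice.
\end{proof}

\subsection{Allowable chains}
Define $\cP_\Gamma\subset C_*(\overline\cO_\Gamma)$ by
\[
(\cP_\Gamma)_j=\{\xi\in C_j(U_j):\partial\xi\in C_{j-1}(U_{j-1})\}.
\]

\begin{theorem}\label{t:count}
The complexes $\cP_\Gamma$ are closed under composition, and the inclusions $\cP_\Gamma\subset C_*(\overline\cO_\Gamma)$ are quasi-isomorphisms. There are chain maps
\[
\nu\colon\cP_\Gamma(a;a_1,\dots,a_k)\to\Hom\bigl(V(a),V(a_1)\otimes\dots\otimes V(a_k)\bigr)
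\]
that commute with permutations and with composition. Their non-zero coefficients satisfy $\act(\gamma)\ge\sum\kappa_i\act(\gamma_i)$ for some labels in $\Gamma$.
\end{theorem}

\begin{proof}
Closure under composition follows from Lemma \ref{l:position}(1). By Lemma \ref{l:position}(3), every $j$-cycle is homologous to a cycle in $U_j$. If a $j$-cycle in $U_j$ bounds, then by the same lemma it bounds a chain in $U_{j+1}$. So the inclusion is a quasi-isomorphism.

Given $\xi\in\cP_j$, deform it to a regular chain, and let $\nu(\xi)$ be the signed count of solutions of index $-j$ over this chain. The count depends only on the class of $\xi$ in $H_j(U_j,U_{j-1})$. Indeed, two regular representatives differ by $\partial\zeta+\zeta'$, with $\zeta$ in $U_j$ and $\zeta'$ in $U_{j-1}$, and we may take both chains to be regular. There are no solutions of index $-j$ over $\zeta'$. Over $\zeta$ they form a 1-manifold as in (F2). No cylinder can split off, since this would leave a solution of index $-j-1$ in $U_j$. So the count over $\partial\zeta$ is zero.

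Applied to a regular representative of an element of $\cP_{j+1}$, (F2) shows that $\nu$ is a chain map.

The class of $\xi\circ\xi'$ in $H_{i+j}(U_{i+j},U_{i+j-1})$ depends only on the relative classes of $\xi\in\cP_i$ and $\xi'\in\cP_j$, by Lemma \ref{l:position}(1). We may therefore take both to be regular. By Lemma \ref{l:position}(2), the class does not change when the new edge is given a large finite length. Then (F3) shows that $\nu(\xi\circ\xi')$ is the composition of $\nu(\xi)$ and $\nu(\xi')$. Equivariance is clear, and the inequality is \eqref{e:action}.
\end{proof}

\section{Construction of the simplex DGA}\label{s:dga}

In this section we pass to telescopes, prove Theorem \ref{t:operad}, and define $d_u$.

\subsection{The telescope and its operad}
A \emph{presentation} $p$ of $X$ consists of a threshold $\epsilon$, a low color $a_0$, and high colors $a_1,a_2,\dots$ with this threshold, such that $c_j^+\le c_{j+1}^-$ and $c_j^-\to\infty$. It also includes regular data $\iota_j\in\cO(a_j;a_{j+1})$ with identity label that lie over the unit of $\cM(1)$.

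Introduce letters $e_j$, $j\ge1$, of degree $-3$ and $e'_j$, $j\ge0$, of degree $-2$. Both $e_j$ and $e'_j$ have color $a_j$, so $e_0'$ is the only low letter. Let $B$ be the formal complex on these letters with
\[
\delta e'_j=\iota_je_{j+1}-e_j,\qquad\delta e_j=0,\qquad\text{where }e_0=0.
\]
It is the cone of the map from $a_0$ to the telescope of the high colors. Substituting $V(a_j)$ for each letter of color $a_j$, and $\nu(\iota_j)$ for $\iota_j$, gives a complex $W$. Let $F_bW$ be the subcomplex spanned by the orbits of action $<b$.

\begin{lemma}\label{l:linear}
If $b$ is not a Reeb period, then $H_{*+n-3}(F_bW)$ is the symplectic homology $SH_*^{(\epsilon,b)}(X)$ in the action window $(\epsilon,b)$. In particular $W$ computes $SH^+(X)$.
\end{lemma}

\begin{proof}
Since $V(a_0)=0$, the homology of $F_bW$ is the direct limit of the Floer homologies of the Hamiltonians $H_j$ of the colors $a_j$ in this window. Subtract from $H_j$ constants $\eta_j\downarrow0$ that are too small to change the generators in the window. The resulting sequence is cofinal among the Hamiltonians on $\widehat X$ that are negative on $X$ and constant at infinity. Another cofinal sequence consists of the usual Hamiltonians of increasing slope, flattened so far out that all new orbits have negative action. By confinement these have the usual Floer complexes in the window; compare \cite[\S5.1]{CO1}.
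\end{proof}

For presentations $p,p_1,\dots,p_k$, let $\cQ_\Gamma(p;p_1,\dots,p_k)$ be the following complex of matrices. The rows are indexed by the letters of $B$ and the columns by the words in $B_1\otimes\dots\otimes B_k$. Each entry lies in $\cP_\Gamma$, with the colors given by its row and column, and each row has finitely many non-zero entries. We impose one condition:
\begin{equation}\label{e:zero}
\text{the entry in a high row and in the column }e_0'\otimes\dots\otimes e_0'\text{ is zero.}
\end{equation}
Degrees, differential and composition are those of $\Hom(B,B_1\otimes\dots\otimes B_k)$. Condition \eqref{e:zero} is preserved by the differential, since $e_0'$ does not occur in the image of $\delta$. It is also preserved by composition. By Theorem \ref{t:count}, $\cQ$ is a colored dg operad and the complexes $W$ form a coalgebra over it.

Let $\cE(k)$ be $C_*(\cM(k))$ with degrees lowered by $2(k-1)$. The \emph{low entry} of a matrix is the one in row $e_0'$ and column $e_0'\otimes\dots\otimes e_0'$. Let $\pi$ take a matrix to the image of its low entry in $\cE(k)$.

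\begin{lemma}\label{l:cone}
The maps $\pi$ are chain maps and commute with composition. If $\epsilon\le\kappa_i\epsilon_i$ for all labels in $\Gamma$, then $\pi\colon\cQ_\Gamma(p;p_1,\dots,p_k)\to\cE(k)$ is a quasi-isomorphism.

For $k=1$ and the identity label, a cycle $q$ induces on $H(F_bW)$, up to sign, the Floer operation of the class $[\pi q]\in H_*(S^1)$. This is the continuation map for the class of a point and the BV operator for $[S^1]$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:zero}. The tuple of low colors is admissible. By Lemma \ref{l:type} and Theorem \ref{t:count}, it therefore remains to show that the matrices with vanishing low entry form an acyclic complex. This complex is $\Hom(B,M)$, where $M$ is spanned by the words with at least one high letter.

Filter $M$ by the set of positions occupied by the low letter. Each graded piece $M'$ is a tensor product of low letters and at least one telescope. Fix $j\ge0$. The homology of the complex $\cP(a_j;M')$ of rows of color $a_j$ is the direct limit of the homologies of $\cP_\Gamma(a_j;\dots)$ as the high outputs increase. These tuples are eventually admissible: give almost all the weight to one high output. So the limit is $H_*(\cM(k))$, and composition with $\iota_j$ is a quasi-isomorphism $\cP(a_{j+1};M')\to\cP(a_j;M')$.

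Now $B$ is built by attaching the pairs $(e'_j,e_{j+1})$, $j\ge0$, in turn, and each pair is a cone of $\iota_j$. Hence $\Hom(B,M')$ is the limit of a tower of surjections with acyclic kernels, and it is acyclic.

For the last claim, the equation $\partial q=0$ in row $e_0'$ says that row $e_1$ represents the same class in $H_*(S^1)$ as the low entry, up to sign. In row $e_j'$ it says that rows $e_j$ and $e_{j+1}$ represent the same class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:operad}]
Take the operad $\cQ(p;p,\dots,p)$ with identity labels, and apply Lemmas \ref{l:linear} and \ref{l:cone}.
\end{proof}

\subsection{Lifting and equivariant fundamental chains}
From now on the coefficients are $\Q$. Let $\Omega=\Q[\tau,d\tau]$ be the polynomial forms on $[0,1]$. For a dg operad $\cR$, consider series $x=\sum u^jx_{k,j}$ with $x_{k,j}$ in the coinvariants $\cR(k)_{S_k}$. The \emph{order} of the term $x_{k,j}$ is $k-1+j$. Let $y\star x$ be the sum of all ways of attaching $y$ at one output of $x$. For $f$ of degree $0$, let $f\bullet x$ be obtained by attaching $f$ at every output of $x$. We study the equations
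\begin{align}
\partial\ell+\ell\star\ell&=0,\label{e:S}\\
\partial f+\ell'\star f&=f\bullet\ell.\label{e:M}
\end{align}
Here $\ell$ and $\ell'$ have degree $-1$ and no term of order zero, and $f$ has degree $0$. In a colored operad $\ell$ and $\ell'$ each have a single color, and $f$ has its input of the first color and its outputs of the second.

On a coalgebra $W$, \eqref{e:S} implies that the derivation of $\Sym(W)[[u]]$ that extends $\partial+\ell$ has square zero. Equation \eqref{e:M} implies that the algebra map extending $f$ is a chain map. Solutions of \eqref{e:M} compose under $\bullet$.

\begin{lemma}\label{l:lift}
Let $\cR\to\cR'$ be a map of operads that is a surjective quasi-isomorphism on the components involved.
\begin{enumerate}
\item Every solution of \eqref{e:S} lifts, and a lift given modulo $u$ can be extended.
\item Given lifts of $\ell$ and $\ell'$, every solution of \eqref{e:M} lifts.
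\item Any two such lifts are the values at $\tau=0,1$ of a solution of \eqref{e:M} in $\cR\otimes\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Coinvariants are exact over $\Q$. In order $m$, each equation has the form $\partial x_m=y_m$, where $y_m$ is built from terms of $x$ of lower order. The equations of lower order imply $\partial y_m=0$. Choose any preimage $x_m$ of the given term. Then $\partial x_m-y_m$ is a cycle in the acyclic kernel, so $x_m$ can be corrected by an element of the kernel. The equations for the terms with $j=0$ involve no other terms, so a given solution of these can be kept. This proves (1) and (2). For (3), apply (2) to the surjective quasi-isomorphism
\[
\cR\otimes\Omega\to(\cR\times\cR)\times_{\cR'\times\cR'}(\cR'\otimes\Omega),
\]
with the two lifts and the constant path below them.
\end{proof}

The boundary of the $(2k-3)$-manifold $FM(k)$ is the union of the images of the composition maps. As a consequence there are chains $\mu_{k,0}$ on $FM(k)\times\{0\}$, $k\ge2$, that represent $\frac1{k!}$ times the relative fundamental classes and solve \eqref{e:S} in $\cE$; see \cite{GJ,KSV}. They count spheres whose output markers are induced by the input marker.

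\begin{lemma}\label{l:mu}
These chains are the terms with $j=0$ of a solution $\mu$ of \eqref{e:S} in $\cE$ such that $\mu_{1,1}$ represents $[S^1]$.
\end{lemma}

\begin{proof}
Let $G_q\subset\cE(k)$ consist of the chains supported in $FM(k)\times K$ for some rational polyhedron $K\subset T^k$ of dimension $\le q$. Composition is linear on the tori, so $G_q\circ G_{q'}\subset G_{q+q'}$. Hence the $m$-chains $\xi$ with
\[
\xi\in G_q,\qquad\partial\xi\in G_{q-1},\qquad q=m-k+1,
\]
form a suboperad $\cE'$. Its homology in dimension $m$ is the image of $H_m(G_q)\to H_m(G_{q+1})$. The homology of $FM(k)$ vanishes above degree $k-1$. By the K\"unneth formula this image is therefore the part of dimension $m$ of
\[
\mathcal B(k)=H_{k-1}(FM(k))\otimes H_*(T^k).
\]

A chain $\xi$ as above is a relative cycle in $FM(k)\times(K,K')$, where $K$ is triangulated and $K'$ is its $(q-1)$-skeleton. Its class lies in $H_{k-1}(FM(k))\otimes C_q(K)$. Integrating the translation invariant $q$-forms over the second factor gives a chain map $\cE'\to\mathcal B$, which induces the isomorphism just found. It is surjective because $\mathcal B$ has zero differential.

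This map commutes with composition. Indeed, composition in $\cM$ is the product of the compositions in $FM$ and in the tori, preceded by a rotation of the inserted configuration through an angle read off from the torus. Over each product of simplices this rotation is fiberwise homotopic to the identity, so it acts trivially on the relative classes.

In $\mathcal B$ the element $\frac12[FM(2)]+u[S^1]$ solves \eqref{e:S}. The three relations needed are the Jacobi identity in $H_2(FM(3))$ \cite{Co}, the vanishing of $H_2(S^1)$, and the fact that the diagonal of $T^2$ is homologous to the sum of the coordinate circles. The chains $\mu_{k,0}$ lie in $G_0$ and in $\cE'$, and they lift this element modulo $u$. Now apply Lemma \ref{l:lift}(1).
\end{proof}

We fix $\mu$ once and for all.

\subsection{The differential}
To make $\pi$ surjective, replace $\cQ$ by the operad of pairs $(q,g)\in\cQ\times(\cE\otimes\Omega)$ with $g(0)=\pi q$. It acts through $q$. The map $(q,g)\mapsto g(1)$ is surjective, and it is a quasi-isomorphism under the hypothesis of Lemma \ref{l:cone}.

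Using identity labels, lift $\mu$ to a solution $\ell$ of \eqref{e:S} with color $p$. We regard $\ell$ as part of the presentation. Define $\SC(X)=\Sym(W)$, and let
\[
d_u=d+uD_1+u^2D_2+\cdots
\]
be the derivation that equals $\partial+\nu(\ell)$ on $W$. Every generator has action $>\epsilon$. By Theorem \ref{t:count}, a generator of action $b$ is mapped to words of length at most $b/\epsilon$, so $d$ and the $D_j$ are given by finite sums. Equation \eqref{e:S} gives $d_u^2=0$. Together with Lemma \ref{l:cone} this proves Theorem \ref{t:equivariant}(1).

The next lemma, which is not used later, shows that $d$ is a count over the simplex. Let $\Delta^{k-1}$ be the open simplex of weights.

\begin{lemma}\label{l:simplex}
Let $k\ge2$, and let $j$ be so large that $\eta=\epsilon/c_j^+<1/k$. Sum a representative of $\ell_{k,0}$ over $S_k$, and let $\xi$ be the sum of its entries in row $e_j$ and in the columns without primed letters. The image of $\xi$ in $\cM(k)\times\Delta^{k-1}$ is a cycle modulo $\partial\cM(k)$ and $\{\min w_i\le\eta\}$, and it represents $\pm[FM(k)]\times[\Delta^{k-1}]$.
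\end{lemma}

\begin{proof}
We work in $\cM(k)\times\Delta^{k-1}$ modulo $\partial\cM(k)$. There $\ell\star\ell$ vanishes at $u=0$, and the $\iota_m$ act as the identity. For $I\subset\{1,\dots,k\}$, let $\xi_I$ be the sum of the entries in row $e_j$ whose columns have $e_0'$ at the positions in $I$ and unprimed letters elsewhere. Then \eqref{e:S} gives
\[
\partial\xi_I=\sum_{i\notin I}\pm\xi_{I\cup\{i\}}.
\]
By \eqref{e:weights}, $\xi_I$ lies over the convex set $\{w_i\le\eta\text{ for }i\in I\}$, which is empty only when $|I|=k$. By Mayer--Vietoris, the class of $\xi=\xi_\varnothing$ is $\pm[\Delta^{k-1}]$ times the class in $H_*(\cM(k),\partial\cM(k))$ of any $\xi_I$ with $|I|=k-1$. Equation \eqref{e:S}, summed over the rows $e'_0,\dots,e'_{j-1}$, shows that this is the class of the low entry up to sign. The latter is $[FM(k)]$.
\end{proof}

\section{Cobordism maps and the equivariant DGA}\label{s:maps}

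In this section we prove Theorem \ref{t:functor} for $L=\varnothing$ and complete the proof of Theorem \ref{t:equivariant}.

\subsection{The equivariant DGA}
Define the derivation $\tilde d$ by \eqref{e:jet}. Then $\tilde d\circ\jet=\jet\circ d_u$ on generators, and hence everywhere. It follows that $\tilde d^2=0$. The linear part of $\tilde d$ is the usual Borel differential
\[
x^{(j)}\mapsto(\partial x)^{(j)}+\sum_{i=1}^j(D_i^{\mathrm{lin}}x)^{(j-i)}
\]
on the space $\widetilde W$ of generators.

For a commutative DGA $R$, composition with $\jet$ is a bijection from the DGA maps $\SCe(X)\to R$ to the continuous $u$-linear DGA maps $(\SC(X)[[u]],d_u)\to R[[u]]$. Therefore $u$-linear maps that commute with $d_u$ induce maps of equivariant DGAs, compatibly with composition. The same holds for $u$-linear \emph{homotopies}, by which we mean maps to $(\SC(X')\otimes\Omega)[[u]]$.

Homotopic DGA maps agree once quasi-isomorphisms are inverted, because the two evaluations $R\otimes\Omega\to R$ are left inverses of the same quasi-isomorphism.

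\subsection{Maps and homotopies}
Let $p$ and $p'$ be presentations of $X$ and $X'$, and let $\phi\colon N'\to N$ be a label with $\epsilon\le\kappa\epsilon'$. The unit of $\cE(1)$ solves \eqref{e:M} with $\mu$ on both sides. Lift it to a solution $f$ with input $p$, outputs $p'$, and label $\phi$ at every output. The action inequality again makes all sums finite. We obtain a $u$-linear DGA map
\[
\Phi_\phi\colon\SC(X)[[u]]\to\SC(X')[[u]].
\]
It induces maps of $\SC$, by setting $u=0$, and of $\SCe$.

\begin{lemma}\label{l:homotopy}
Up to $u$-linear homotopy, $\Phi_\phi$ is independent of the lift and is constant along paths of labels that satisfy $\epsilon\le\kappa\epsilon'$. Moreover $\Phi_\psi\circ\Phi_\phi$ is homotopic to $\Phi_{\phi\psi}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the given path, possibly constant, at every output. Lifts for its two endpoints are both lifts of the unit to $\cQ_\Gamma$. They are homotopic by Lemmas \ref{l:cone} and \ref{l:lift}(3). If $f$ and $f'$ are lifts for $\phi$ and $\psi$, then $f'\bullet f$ is a lift of the unit with label $\phi\psi$.
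\end{proof}

\begin{lemma}\label{l:iso}
For two presentations of the same domain with $\epsilon\le\epsilon'$, the map $\Phi_{\mathrm{id}}$ induces quasi-isomorphisms of $\SC$ and of $\SCe$.
\end{lemma}

\begin{proof}
Choose $0=b_0<b_1<\cdots\to\infty$, none of them a period, with $b_m-b_{m-1}<\epsilon$. By Lemmas \ref{l:linear} and \ref{l:cone}, the linear part of $\Phi_{\mathrm{id}}$ induces the natural map
\[
SH^{(\epsilon,b_m)}(X)\to SH^{(\epsilon',b_m)}(X).
\]
This is an isomorphism, since there is no period in $[\epsilon,\epsilon']$. So the linear part is a quasi-isomorphism on each quotient $F_{b_m}/F_{b_{m-1}}$. Filtering by the superscript $j$ gives the same for $\widetilde W$.

If $x\in F_{b_m}$, then every non-linear monomial in the differential or the image of $x$ has at most $b_m/\epsilon$ factors, all in $F_{b_{m-1}}$. Give the generators of level $m$ a positive integer weight $\omega_m$, where $\omega_m>\max(1,b_m/\epsilon)\,\omega_{m-1}$, and filter the algebras by total weight. The filtration is exhaustive and bounded below. On the associated graded algebras only the linear parts survive, so the induced map is $\Sym$ of a quasi-isomorphism. Over $\Q$ this is a quasi-isomorphism.
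\end{proof}

\begin{proof}[Proof of Theorem \ref{t:functor} for $L=\varnothing$ and of Theorem \ref{t:equivariant}(2)]
We work with quasi-isomorphisms inverted and treat $\SC$ and $\SCe$ together. By Lemmas \ref{l:homotopy} and \ref{l:iso}, the maps $\Phi_{\mathrm{id}}$ form a transitive system of isomorphisms between the algebras of all presentations of $X$. For a single presentation $\Phi_{\mathrm{id}}$ is an idempotent isomorphism, so it is the identity. We use this system to identify the algebras.

An embedding $\phi\colon X'\to X$ gives a label $\phi\sigma_{1/3}\colon N'\to X$. Put $\phi^*=\Phi_{\phi\sigma_{1/3}}$, using a presentation of $X$ with sufficiently small threshold. By Lemma \ref{l:homotopy} this is compatible with the identifications and depends only on the isotopy class of $\phi$. The paths
\[
\sigma_s\qquad\text{and}\qquad\phi\,\sigma_s\,\psi\,\sigma_{1/3},\qquad\tfrac13\le s\le1,
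\]
consist of labels. The first shows that $\mathrm{id}^*$ is the identity, and the second that $(\phi\psi)^*=\psi^*\phi^*$. Finally, the identity of $X$ is a morphism between any two choices of $J_X$, so this choice does not matter either.
\end{proof}

\subsection{Reeb orbits as generators}
We use the following local computation \cite[\S3]{BO}. Suppose that the contact form is non-degenerate and that the window $(b,b')$ contains exactly one period $T$. Then $SH^{(b,b')}(X;\Q)$ has a basis $\check\gamma,\hat\gamma$, in degrees $\CZ(\gamma)$ and $\CZ(\gamma)+1$, where $\gamma$ ranges over the good orbits of period $T$. The BV operator takes $\check\gamma$ to a non-zero multiple of $\hat\gamma$ and annihilates $\hat\gamma$.

\begin{proof}[Proof of Theorem \ref{t:equivariant}(3)]
Choose the $b_m$ as in Lemma \ref{l:iso}, with at most one period in each interval. Filter $F_{b_m}\widetilde W/F_{b_{m-1}}\widetilde W$ by $j$. The first differential of the spectral sequence is the BV operator, and it cancels $\check\gamma^{(j)}$ against $\hat\gamma^{(j-1)}$. So the homology of this quotient has the basis $\check\gamma^{(0)}$, in degrees $\CZ(\gamma)+n-3$. Choose representatives $x_\gamma\in F_{b_m}\widetilde W$.

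Let $R_m=\Sym(F_{b_m}\widetilde W)$. Assume that we have a quasi-isomorphism $\psi\colon R'_{m-1}\to R_{m-1}$ from a free commutative DGA on the good orbits of period $<b_{m-1}$. The element $\tilde dx_\gamma$ is a cycle in $R_{m-1}$. Hence
\[
\tilde dx_\gamma=\psi(y_\gamma)+\tilde dz_\gamma
\]
for a cycle $y_\gamma\in R'_{m-1}$ and some $z_\gamma\in R_{m-1}$. Adjoin generators $q_\gamma$ with differential $y_\gamma$, and put $\psi(q_\gamma)=x_\gamma-z_\gamma$. Filtering by the number of generators of level $m$ shows that the extended map $R'_m\to R_m$ is a quasi-isomorphism. Now take the union over $m$.
\end{proof}

The same induction gives a model of $\SC(X)$ with the two generators $\check\gamma,\hat\gamma$ for each good orbit.

\section{Open strings}\label{s:open}

In this section we complete the proof of Theorem \ref{t:functor} by listing the changes needed when $L\ne\varnothing$.

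\subsection{Floer data and solutions}
Extend $L$ cylindrically to $N$. Labels are now embeddings of pairs; the maps $\sigma_s$ qualify because $\lambda|_L=0$. We require that $\epsilon\max h'$ also be smaller than the length of every Reeb chord. We add \emph{open} colors, defined as before with $t\in[0,1]$ and with chords of $L$ in place of orbits. Their complexes are graded by $\CZ$, in the convention of \cite[\S4.1]{EO}. The relative spin structure orients the solution spaces, with the usual twist of the orbit complexes by its background class.

A datum with open input is defined on the closed upper half plane, with punctures $x_1<\dots<x_m$ on the boundary and $z_1,\dots,z_k$ in the interior, $k+m\ge1$. The boundary punctures carry strip-like ends and open colors. The weights $w'_l$ and $w_i$ have total sum $1$, and
\[
\theta=\frac1\pi\sum_lw'_l\frac{dz}{z-x_l}+\frac1{2\pi}\sum_iw_i\Bigl(\frac{dz}{z-z_i}+\frac{dz}{z-\bar z_i}\Bigr).
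\]
Conditions \eqref{e:weights} and \eqref{e:monotone} and the gluing are unchanged. Lemma \ref{l:type} holds with $\cM(k,m)=\overline C_{k,m}\times T^k$. Here $\overline C_{k,m}$ is the compactified configuration space of the half plane, of dimension $2k+m-2$, which models the Swiss-cheese operad \cite{Vo}. The space $\overline C_{0,1}$ is a point.

The form $\beta$ vanishes along the boundary and $\lambda$ vanishes on $L$, so Stokes' theorem has no new boundary terms and there are no disk bubbles. Since $f|_{L'}=0$, labels multiply the actions of chords by $\kappa$, and the exact form added in Lemma \ref{l:action} can be taken to vanish on $L$. The confinement result \cite[Lemma 7.2]{AS} allows such Lagrangian boundary. Thus Lemmas \ref{l:action} and \ref{l:position} and Theorem \ref{t:count} hold with the same proofs.

\subsection{The DGA}
A presentation now includes a second sequence of colors, all open, whose letters $e_j$ and $e'_j$ have degrees $-2$ and $-1$. It gives the complex $W_L$, whose filtered pieces compute wrapped Floer homology as in Lemma \ref{l:linear}. Condition \eqref{e:zero} refers to the column in which all letters are low. The proof of Lemma \ref{l:cone} is unchanged.

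With this grading the fundamental chains of $\overline C_{k,m}$, $(k,m)\ne(0,1)$, with vertical markers at the interior punctures, have degree $-1$. The boundary of $\overline C_{k,m}$ is the union of the images of the open and closed composition maps. So these chains can be chosen to solve \eqref{e:S} together with the $\mu_{k,0}$; see \cite{Ho}. Coinvariants are taken only for the interior punctures.

In Lemma \ref{l:lift}, first lift the terms with closed input as before. Then set $u=0$ and lift the terms with open input by induction on $2k+m-1$. This number is positive on every fundamental chain and zero on the unit, so the same induction applies. We obtain the differential on $\Sym(W)\otimes T(W_L)$, the maps $\Phi_\phi$, and the homotopies of Lemma \ref{l:homotopy}. All of them extend those of the orbit algebra.

In Lemma \ref{l:iso}, let the $b_m$ avoid the chord lengths as well. Give the chords of level $m$ a weight larger than that of the orbits of level $m$, and let the weights increase fast enough with $m$. The associated graded map is then a tensor product of $\Sym$ and $T$ of quasi-isomorphisms. The proof of functoriality in Section \ref{s:maps} now applies, and Theorem \ref{t:functor} follows.\qed

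\section{Examples and further developments}

\subsection{Cobordisms and star-shaped domains}
Attaching a Liouville cobordism to $X_0$ gives an embedding $X_0\subset X_1$, and hence a DGA map. A Liouville homotopy of the cobordism, fixed near its ends, is induced by an isotopy of $X_1$ up to exact terms, by Moser's argument. By Theorem \ref{t:functor} it does not change the class of this map.

Suppose that $\psi\colon\widehat X'\to\widehat X$ is an exact symplectomorphism. For small $s$ and $s'$, the maps $\sigma_s\psi$ and $\sigma_{s'}\psi^{-1}$ restrict to embeddings of the domains, and their compositions are isotopic to the identity. So $\SC(X)$ and $\SCe(X)$ depend only on the completion.

For example, let $X\subset\C^n$ be star-shaped. We may replace it by an irrational ellipsoid, whose orbits are all good and have indices $n-1+2i$, $i\ge1$. The generators in Theorem \ref{t:equivariant}(3) are then even, so
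\[
\SCe(X)\simeq\Q[q_1,q_2,\dots],\qquad|q_i|=2n-4+2i,
\]
with zero differential. This agrees with the contact homology of the standard sphere.

\subsection{The comparison with contact homology}
By Theorem \ref{t:equivariant}, $\SCe(X)$ has the generators, the grading and the functoriality expected of the contact homology algebra of $Y$. We expect that it is quasi-isomorphic to the algebra of \cite{Pa}, but we have not proved this. Any comparison by stretching the neck produces holomorphic planes in the symplectization. A plane has no stable domain on which to vary the Floer data, so Lemma \ref{l:position} does not apply to it. The same obstacle prevents us from showing that $\SC(X)$ depends only on $Y$.

\end{document}
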